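# Minimum measurement time for spin qubit noise spectroscopy via coherent feedforward

Claude

*Autonomous unpublished manuscript*

**Abstract.** Improving the environment of a qubit starts with measuring its noise spectrum, and the quieter the qubit, the longer this takes. In this paper, we determine how fast stationary Gaussian dephasing noise can be characterized when arbitrary feedback and quantum memory are allowed. One variational formula gives the optimal Fisher information rate. It is exact at every noise strength for an oscillator probe of fixed mean-square coupling, and a qubit reaches it within a factor logarithmic in the dynamic range of the spectrum. Measuring $K\gg1$ spectral points with spacing $\delta f$ to relative error $\epsilon$ takes a minimum time $(1/\delta f+2K/\bar S)/\epsilon^2$, where $\bar S$ is a band average of the spectrum. Fixed $\pi$-pulse schedules, including CPMG, need at least $(1/\delta f+4K/\bar S)/\epsilon^2$. We give a spin-locking protocol with which a qubit attains the smaller value when the noise is weak compared with the bandwidth.

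---

Electron spins in isotopically purified silicon stay coherent for milliseconds, and further progress depends on identifying the weak noise that remains. Chan *et al.* [1] used Carr–Purcell–Meiboom–Gill (CPMG) sequences to measure the environment of a quantum dot qubit between 1.3 and 50 kHz. They found charge noise, a peak from the bias electronics, and a white floor of 350 rad²/s. The floor of a donor qubit was 10 rad²/s [2]. Repeating such surveys across a processor makes their duration an important cost.

Dynamical decoupling spectroscopy [3] has been joined by spin locking [4] and by correlations of single shots, which resolve features narrower than the inverse coherence time [5,6]. The closest earlier precision limit is that of Ng *et al.* [7], which spectral photon counting attains. It has been extended to finite times and nonparametric spectra [8]. It assumes that the quantum covariance of the coupling operator does not depend on the noise, which fails under general feedback. Limits for arbitrary control are known for Markovian dynamics [9,10], where the Lamb shift also carries information [9]. For colored noise there are results for $\pi$-pulse control [11] and numerical bounds for quantum combs [12]. Reference [13] asks which quantum resources provably extend the reach of noise spectroscopy.

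Here, we remove the assumption of Ref. [7] and make no Markov approximation. The resulting limit is higher than theirs, and we construct protocols that reach it. We first treat general spectral parameters and then the reconstruction of a whole spectrum. The work is theoretical, and the proofs are in the appendices.

The probe couples to zero-mean stationary Gaussian noise through $H=\beta(t)Z/2$. We write $\hat g(\omega)=\int g(t)e^{i\omega t}dt$ and $\int_\omega=\int d\omega/2\pi$. The correlation function is $C$ and the spectrum is $S=\hat C$. We assume that $S$ is continuous and has a known white floor:
$$S_0\le S(\omega)\le DS_0,\qquad S(\omega)\to S_0>0\quad(|\omega|\to\infty).$$
Power laws with a low-frequency cutoff are included. The unknown parameters $\theta_a$ have bounded, square-integrable derivatives $\partial_aS$. Let $c_a$ be $\partial_aC$ restricted to $t>0$, and let $\Gamma_a=\hat c_a$, so that $\partial_aS=2\,\mathrm{Re}\,\Gamma_a$.

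A protocol of duration $T$ may apply any operations to the probe and a noiseless memory, on an arbitrarily fine time grid. Its outcomes have Fisher information matrix $F$. For a *qubit*, $Z=\sigma_z$. For an *oscillator*, $Z$ is a quadrature subject to $\int_0^T\mathbb E\langle Z^2\rangle dt\le T$, where $\mathbb E$ averages over the noise. Call $G$ *causal* if $G=\hat g$ for a real $g\in L^2(0,\infty)$, and define
$$\mathcal I=\inf_{G_a\ \mathrm{causal}}\left\{\sum_a\int_\omega\frac{(\partial_aS-2\,\mathrm{Re}\,G_a)^2}{2S^2}+\operatorname*{ess\,sup}_\omega\sum_a\frac{|G_a|^2}{S}\right\}.\tag{1}$$

**Theorem 1.** *Let $\mathcal R$ be the largest long-time value of $\mathrm{Tr}F/T$. At every noise strength,*
$$\mathcal R_{\rm osc}=\mathcal I,\qquad \frac{\mathcal I}{230\ln(12D)}\le\mathcal R_{\rm qubit}\le\mathcal I.\tag{2}$$

A linear change of parameters gives the same statement for $\mathrm{Tr}(XF)$ with any $X\ge0$. The first term of Eq. (1) is classical Fisher information. The second is the price of a limited coupling.

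We compare with *filter-function protocols*, in which the Heisenberg-picture coupling does not depend on the noise. They include every predetermined sequence of Ramsey, echo or CPMG shots, with any processing of the results, and even with a joint quantum measurement of all shots. For them, the infimum in Eq. (1) may also run over noncausal $G_a$, which is the argument of Ref. [7]. Appendix C gives an example in which a qubit beats all of them by an arbitrarily large factor.

Next, we turn to the task of Ref. [1]. Take $K$ frequencies $\omega_a=2\pi a\,\delta f$, $a=1,\dots,K$, in a band of width $W=2\pi K\delta f$. With $L=1/(2\delta f)$, choose
$$c_a(t)=L^{-1}\cos\omega_at\quad(0<t<L),\tag{3}$$
and zero otherwise. Then $\theta_a$ is an unknown correction to $S_a=S(\omega_a)$, with sinc interpolation between the points. Define the mean-square relative Cramér–Rao error at $\theta=0$, and the band average $\bar S$, by
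$$\epsilon^2=\frac1K\sum_a\frac{(F^{-1})_{aa}}{S_a^2},\qquad \bar S^{-1/2}=\frac1W\int_0^WS^{-1/2}d\omega.$$
Let $\mathcal T$ be the smallest long-time value of $\epsilon^2T$, and put
$$\mathcal T_*=\frac1{\delta f}+\frac{2K}{\bar S}.\tag{4}$$

**Theorem 2.** *In the following, $K\to\infty$ is taken at fixed $S$ and $W$.*

*(i) For either probe and all $K$ and $T$, every protocol satisfies*
$$\frac1K\sum_a\frac{(F^{-1})_{aa}}{S_0^2}\ge\frac1T\left(\frac1{\delta f}+\frac{2K}{S_0}\right).$$

*(ii) For either probe, $\mathcal T\ge(1-o(1))\mathcal T_*$ as $K\to\infty$. The oscillator attains $\mathcal T/\mathcal T_*\to1$ at every noise strength.*

*(iii) For the qubit, $\mathcal T/\mathcal T_*$ is bounded above by a function of $D$ alone. Suppose also that $S=\lambda S^{(1)}$, where the correlation function of $S^{(1)}$, apart from its white part, is continuous and compactly supported. Then*
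$$\lim_{\lambda\to0}\limsup_{K\to\infty}\mathcal T/\mathcal T_*=1.$$

*(iv) Filter-function protocols need $\mathcal T\ge(1-o(1))(1/\delta f+4K/\bar S)$.*

The term $1/\delta f$ is the classical radiometer equation. Part (iv) is the limit of Ref. [7] optimized over the probe spectrum, and feedforward halves its quantum term. In part (iii), $K\to\infty$ is taken first. The features being measured are then far narrower than the dephasing rate, so a Markovian description of them does not apply.

The factor of two has a simple illustration. Suppose that we want the covariance of two nearly uncorrelated phases $\phi_1,\phi_2$ of small variance $v$. Reading each with unit projection noise and multiplying gives an estimate of variance about 1. A joint measurement of both probes reduces this to $2v$. Alternatively, the noisy record $\phi_1+\xi$ can control how $\phi_2$ couples to a pointer. The pointer accumulates $(\phi_1+\xi)\phi_2$ over many repetitions and is read once, so its own projection noise is negligible. The variance per repetition is then about $v$.

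Part (i) can be applied directly to the silicon devices, provided that their noise is Gaussian and their floors persist at all frequencies. Consider a survey up to 50 kHz with 100 Hz spacing, so that $K=500$, and an rms error of one tenth of the floor. It takes at least 286 s with the quantum dot of Ref. [1], and at least $10^4$ s with the donor of Ref. [2], whatever the control.

The attaining protocols assume ideal control and a large coherent memory, which those devices did not have. All statements concern local (Cramér–Rao) precision. We have not found the exact qubit constant at intermediate noise strength. The constant 230 is not optimized, and we do not know whether the logarithm in Eq. (2) is necessary.

In summary, we have obtained the limit of Gaussian noise spectroscopy under arbitrary control. It is exact for an oscillator probe, and holds for a qubit up to a factor that is independent of the noise strength. For a weak, finely resolved spectrum, a qubit with feedforward needs at most half the time of any fixed $\pi$-pulse schedule, and no protocol is faster.

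## Appendix A: Upper bound for adaptive protocols

Defer all measurements to the end. The final state $\psi=U\psi_0$ is produced by fixed unitaries and by exposures $e^{-i\phi_jZ/2}$, where $\phi_j=\int_{I_j}\beta\,dt$ and the consecutive intervals $I_j$ partition $[0,T]$. Let $Z_j$ be the Heisenberg-picture coupling during $I_j$. It depends only on $\phi_1,\dots,\phi_{j-1}$, and
$$\partial\psi/\partial\phi_j=-\tfrac i2UZ_j\psi_0.$$

Fix one parameter and a bounded causal $G=\hat g$, and set $R=\partial S-2\,\mathrm{Re}\,G$. Let $v$ be the stationary linear filter of $\beta$ with $\mathbb E[v(s)\beta(t)]=g(t-s)$. Its spectrum is $|G|^2/S$. With $v_j=\int_{I_j}v\,dt$, the covariance matrix $\Sigma$ of the phases satisfies
$$\partial\Sigma_{jl}=\Sigma^R_{jl}+\mathbb E\,v_j\phi_l+\mathbb E\,v_l\phi_j,$$
where $\Sigma^R$ is formed from $R$ as $\Sigma$ is from $S$.

Let $\ell(\phi)$ be the Gaussian score for the perturbation $\Sigma^R$. Gaussian integration by parts gives $\partial\,\mathbb Ef=\mathbb E[\ell f+\sum_jv_j\,\partial f/\partial\phi_j]$. An outcome with POVM element $\Pi$ therefore has probability derivative $2\,\mathrm{Re}\,\mathbb E\langle\psi|\Pi|\xi\rangle$, where
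$$\xi=\tfrac12\ell\psi+\sum_jv_j\,\partial\psi/\partial\phi_j.$$
Apply Cauchy–Schwarz and sum over outcomes. Since $\mathrm{Re}\langle\psi|\partial\psi/\partial\phi_j\rangle=0$,
$$F\le4\,\mathbb E\|\xi\|^2=\mathbb E\ell^2+\sum_{j,l}\mathbb E\big[v_jv_l\langle Z_jZ_l\rangle\big].\tag{A1}$$

This splitting is the one used in Ref. [7]. The additional step is that causality makes the last expectation factorize. For $j\ge l$, the quantity $\langle Z_jZ_l\rangle$ depends only on $\phi_1,\dots,\phi_{j-1}$. These phases are independent of $v_j$, because $g$ vanishes at negative times. Write $v_l$ as a multiple of $v_j$ plus a Gaussian variable uncorrelated with $v_j$. That variable and the earlier phases are jointly independent of $v_j$, so
$$\mathbb E[v_jv_l\langle Z_jZ_l\rangle]=\mathbb E[v_jv_l]\;\mathbb E\langle Z_jZ_l\rangle.$$
The case $j<l$ is symmetric. The sum in Eq. (A1) thus equals
$$\int_\omega\frac{|G|^2}{S}\mu,\qquad\mu(\omega)=\mathbb E\Big\|\sum_j\hat 1_{I_j}(\omega)Z_j\psi_0\Big\|^2.\tag{A2}$$
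The function $\mu$ is the same for every parameter, and Parseval's identity gives $\int_\omega\mu\le T$.

For the first term, $\mathbb E\ell^2=\frac12\|\Sigma^{-1/2}\Sigma^R\Sigma^{-1/2}\|_{\rm HS}^2$. This matrix is the compression of the operator $S^{-1/2}R\,1_{[0,T]}\,S^{-1/2}$ to the span of the functions $S^{1/2}1_{I_j}$. Hence
$$\mathbb E\ell^2\le\frac12\int_\omega\int_{\omega'}\frac{R(\omega)^2\,|\hat1_{[0,T]}(\omega-\omega')|^2}{S(\omega)S(\omega')}.\tag{A3}$$
This is at most $T\int_\omega R^2/2S_0^2$ for every $T$. As $T\to\infty$ it equals $T\int_\omega R^2/2S^2+o(T)$, because $1/S$ is bounded and continuous. The error does not depend on the protocol. Summing over parameters proves $\mathcal R\le\mathcal I$.

For filter-function protocols the factorization is automatic, so $G$ need not be causal.

We will also use limits of protocols. Equation (A3) with $G=0$ shows that the scores on refining grids form an $L^2$-bounded martingale. If outcome probabilities conditional on $\beta$ converge in probability, their averages and their parameter derivatives therefore converge too. Any Fisher information attained by the limit is then approached by protocols on finite grids.

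## Appendix B: Readout with a weakly coupled pointer

The following device is a von Neumann pointer, coupled weakly in the spirit of the perturbative codes of Zhou and Jiang [14].

Consider a block of finitely many exposures, with controls depending on a real vector $x$. Let the output be $\psi_x(\phi)=U_x(\phi)\psi_0$. Assume that it is smooth, with derivatives bounded polynomially in $\phi$ for $|x|\le1$. All blocks below have this property. Define the generators $A_a=-iU_0^\dagger\,\partial U_x/\partial x_a|_{x=0}$. Let $A_a^{\rm tot}$ be their sums over $n$ consecutive blocks, each with fresh memory.

**Lemma.** *There is a protocol on these $n$ blocks with outputs $p_a$ such that, for each real vector $u$, the variance of $u\cdot p$ and the parameter derivatives of its mean equal those of $u\cdot A^{\rm tot}$, up to $o(n)$.*

*Proof.* Let $x$ be the position of a pointer shared by all blocks. Give it a smooth real wavefunction $f$ of width $n^{-1/3}$, supported in $|x|\le n^{-1/3}$. Measure its momentum $p$ at the end.

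In alternate blocks, produce the complex conjugate of $\psi_{-x}(\phi)$ instead of $\psi_x(\phi)$. This is done by conjugating the initial state and controls and reversing the signs of $x$ and $Z$.

For one block, put
$$\alpha_x=\langle\psi_x|-iu\cdot\nabla_x|\psi_x\rangle,\qquad V_x=\|u\cdot\nabla_x\psi_x\|^2-\alpha_x^2.$$
A conjugated block has values $\alpha_{-x}$ and $V_{-x}$. Given $x$ and the noise, the blocks are in a product state. With $x$ distributed as $f^2$ and sums running over blocks,
$$\mathbb E\,u\cdot p=\mathbb E\sum\alpha_{\pm x},\qquad \mathrm{Var}(u\cdot p)=\|u\cdot\nabla f\|^2+\mathbb E\sum V_{\pm x}+\mathrm{Var}\sum\alpha_{\pm x}.$$

The first term of the variance is $O(n^{2/3})$. Replacing $V_{\pm x}$ by $V_0$ also costs $O(n^{2/3})$. At fixed $x$, the sum $\sum(\alpha_{\pm x}-\alpha_0)$ has mean $O(n^{1/3})$, because the terms linear in $x$ cancel in pairs. Its variance is $O(n|x|^2)$, by the Gaussian Poincaré inequality $\mathrm{Var}\,h\le\|\Sigma\|\,\mathbb E|\nabla h|^2$. Its $L^2$ norm is thus $O(n^{1/3})$, whereas $\mathrm{Var}\sum\alpha_0=O(n)$ by the same inequality. This proves the variance claim. The derivative of the mean changes by $O(n|x|)=o(n)$. ∎

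We combine the lemma with the Cramér–Rao inequality in the form
$$u^TFu\ge2\,\partial_u\mathbb EY-\mathrm{Var}\,Y,\tag{B1}$$
which holds for every statistic $Y$, with $\partial_u=\sum_au_a\partial_a$. We always take $n\to\infty$ first and then let the blocks become long.

## Appendix C: Protocols at arbitrary noise strength

**Oscillator.** Use steps of length $h$. The Toeplitz matrix $\Sigma$ has symbol $hS_h$, where
$$S_h(\omega)=\sum_nS(\omega+2\pi n/h)\,\mathrm{sinc}^2(\omega h/2+\pi n)\in[S_0,DS_0]$$
and $\mathrm{sinc}\,x=\sin x/x$. At fixed $h$, frequency integrals run over $|\omega|<\pi/h$, and Fourier transforms of kernels are Riemann sums.

Assign a memory oscillator $(Q_j,P_j)$ to each step. In each block, prepare a real Gaussian wavefunction whose position covariance $M$ is Toeplitz with symbol $m/h$. Here $m$ is positive, even and continuous, with $\int_\omega m<1$.

Choose real kernels $k_a(t)$ of compact support and form the matrices $(k_a)_{jl}=k_a((j-l)h)$ within each block. Let $k_a^<$ be the lower triangle, including half the diagonal. In step $j$, couple the noise to
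$$Y_j=Q_j+4\sum_ax_a(k_aP)_j.\tag{C1}$$
The mean-square constraint holds for small $x$. At $x=0$, step $l$ shifts $P_l$ by $-\phi_l/2$. Therefore $A_a=\phi^Tk_a^<\phi-2\phi^Tk_aP$. Since $P\psi_0=\frac i2M^{-1}Q\psi_0$,
$$A_a\psi_0=(\phi^Tk_a^<\phi-i\phi^T\zeta_a)\psi_0,\qquad\zeta_a=k_aM^{-1}Q.\tag{C2}$$
If $\kappa_a$ is the symmetric part of $k_a^<$, the variance is
$$2\,\mathrm{Tr}(\kappa_a\Sigma\kappa_a\Sigma)+\mathrm{Tr}(\Sigma k_aM^{-1}k_a^T).$$
For $A_a^{\rm tot}$ the same formula holds, with $k_a$ and $M$ block diagonal.

The matrix $M^{-1}$ is at most the Toeplitz matrix with symbol $h/m$, because the inverse of a compression is at most the compression of the inverse. The normalized trace of a product of Toeplitz matrices with bounded symbols converges to the mean of the product of the symbols [15]. Block edges are negligible for long blocks, since the kernels have finite range. The summed variance per unit time is thus at most $V_{\rm c}+V_{\rm q}$, where
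$$V_{\rm c}=2\sum_a\int_\omega S_h^2(\mathrm{Re}\,\hat k_a^+)^2,\qquad V_{\rm q}=\sum_a\int_\omega\frac{S_h|\hat k_a|^2}{m}.\tag{C3}$$
Here $k_a^+$ is the kernel of $k_a^<$. The infimum of $V_{\rm c}+V_{\rm q}$ over $m$ is
$$N_h(k)^2=V_{\rm c}+\Big(\int_\omega\sqrt{S_h}\,|\hat k|\Big)^2,\qquad|\hat k|^2=\sum_a|\hat k_a|^2.$$

Let $s_h(k)$ be the signal $\sum_a\partial_a\mathbb E\langle A_a^{\rm tot}\rangle$ per unit time. Equation (B1), summed over $a$ and optimized over a common scale of the statistics, gives
$$s_h(k)^2/N_h(k)^2\le\mathcal R_{\rm osc}\le\mathcal I.\tag{C4}$$
For smooth $k$, letting $h\to0$ gives $s(k)=\sum_a\int_0^\infty k_ac_a\,dt$ and the norm $N(k)$ with $S$ in place of $S_h$.

It remains to show that $J=\sup_ks(k)^2/N(k)^2$ is at least $\mathcal I$. The map $k\mapsto(\sqrt2\,S\,\mathrm{Re}\,\hat k^+,\sqrt S\,\hat k)$ is an isometry from the norm $N$ into the real Banach space $L^2\oplus_2L^1$. By the Hahn–Banach theorem, there are functions $R_a$ and $G_a$ with
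$$s(k)=\sum_a\int_\omega\big[R_a\,\mathrm{Re}\,\hat k_a^++\mathrm{Re}(G_a\hat k_a^*)\big],$$
$$\sum_a\int_\omega\frac{R_a^2}{2S^2}+\operatorname*{ess\,sup}_\omega\sum_a\frac{|G_a|^2}S\le J.$$
After symmetrizing in $\omega$, we have $R_a=\hat r_a$ with $r_a$ real and even, and $G_a=\hat g_a$ with $g_a$ a real distribution. The first identity holds for all test functions, so $g_a=(c_a-r_a)1_{t>0}$. Thus $G_a$ is causal and $R_a=\partial_aS-2\,\mathrm{Re}\,G_a$. This proves $\mathcal I\le J$, and hence $\mathcal R_{\rm osc}=\mathcal I$.

**Qubit.** Choose a smooth odd function $y$, constant for $Q\ge1$, with $y(Q)=Q$ for $|Q|\le\frac12$, $0\le y'\le1$ and $|y|\le1/\sqrt2$. Put $z=\sqrt{1-y^2}$, so that $|z'|\le1$.

Divide step $j$ into equal substeps. In each, reset the qubit to $\sigma_x=1$ and rotate its coupling to $y(Y_j)\sigma_x+z(Y_j)\sigma_z$. Consider a memory coherence between two eigenvalues of $Y_j$, at which $y$ and $z$ differ by $\Delta y$ and $\Delta z$. A substep with phase $\varphi$ multiplies it by
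$$1-\tfrac i2\Delta y\sin\varphi-\tfrac12(\Delta y^2+\Delta z^2)\sin^2\tfrac\varphi2=\exp\!\big[-\tfrac i2\varphi\,\Delta y-\tfrac18\varphi^2\Delta z^2+O(|\varphi|^3)\big].$$
As the substeps shrink, $\sum\varphi^2\to S_0h$ and $\sum|\varphi|^3\to0$ in probability. The step therefore acts on the memory as
$$\exp\{-\tfrac i2[\phi_jy(Y_j)+w_jz(Y_j)]\},$$
where the $w_j$ are independent centered Gaussians of variance $S_0h$. We count them among the phases in the lemma.

Restrict to kernels with $k_a(0)=0$, so that $(k_aP)_j$ commutes with $Q_j$. Equation (C2) then holds with $\phi_j$ replaced by
$$\tilde\phi_j=\phi_jy'(Q_j)+w_jz'(Q_j).$$
A final $Q$-dependent phase subtracts from $A_a$ the value of $\mathbb E[\tilde\phi^Tk_a^<\tilde\phi\,|\,Q]$ at the operating point.

The restriction costs at most a factor of two in $s/N$. To see this, subtract $k(0)b(t/\delta)$ from $k$, where $b$ is a smooth bump with $b(0)=1$ and $\hat b\ge0$. As $\delta\to0$, $s$ and $V_{\rm c}$ are unchanged. The integral $\int_\omega\sqrt S|\hat k|$ grows by at most $\sqrt{S_0}\,|k(0)|$, which does not exceed its original value. We can therefore make $s_h/N_h$ at least $\sqrt{\mathcal I}/2$, up to an arbitrarily small loss.

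Divide the optimized $m$ by $\Lambda=16\ln(12D)$. Then $\Pr(|Q_j|>\frac12)\le e^{-\Lambda/8}=:q$, where $q=(12D)^{-2}$. Let $\eta$ be the diagonal matrix with entries $\eta_j=1-y'(Q_j)$. Given $Q$, the covariance of $\tilde\phi$ obeys
$$\tilde\Sigma\le3\Sigma+E,\qquad E=2DS_0h\,\eta^2.$$
Using $S_0h\le\Sigma\le DS_0h$ and dropping the index $a$,
$$\mathbb E\,\mathrm{Tr}(\kappa\tilde\Sigma\kappa\tilde\Sigma)\le9\,\mathrm{Tr}(\kappa\Sigma\kappa\Sigma)+8DS_0h\,\mathbb E\,\mathrm{Tr}(\kappa^2E)\le(9+16D^2q)\,\mathrm{Tr}(\kappa\Sigma\kappa\Sigma).$$
Since $\zeta_j$ is Gaussian, $\mathbb E\,\eta_j^2\zeta_j^2\le\sqrt{3q}\,\mathbb E\zeta_j^2$. Hence
$$\mathbb E\,\zeta^T\tilde\Sigma\zeta\le(3+2D\sqrt{3q})\,\mathbb E\,\zeta^T\Sigma\zeta.$$
Rescaling $m$ multiplies $V_{\rm q}$ by $\Lambda$. The total variance rate is therefore at most $52.7\ln(12D)\,N_h^2$.

In the signal, the kernel at lag $nh$ is multiplied by $1-2\mathbb E\eta_0+\mathbb E\eta_0\eta_n$. By stationarity, this equals $1+\int\cos(\nu nh)\,d\varrho(\nu)$ for a signed measure $\varrho$ of total variation at most $3q$. Multiplying a kernel by $\cos\nu t$ averages two frequency shifts of its transform, so $N_h(k\cos\nu t)\le DN_h(k)$. By Eq. (C4), the signal changes by at most
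$$3qD\sqrt{\mathcal I}\,N_h\le\sqrt{\mathcal I}\,N_h/48.$$
Consequently
$$\mathcal R_{\rm qubit}\ge\frac{(23/48)^2\,\mathcal I}{52.7\ln(12D)}\ge\frac{\mathcal I}{230\ln(12D)},$$
which completes the proof of Theorem 1. ∎

**An unbounded advantage.** Take $S=S_0$ and a single parameter with $c(t)=\sin(\gamma t)(e^{-\alpha t}-e^{-\gamma t})/t$, where $0<\alpha<\gamma$. Then
$$\Gamma(\omega)=\frac{\Phi(\omega+\gamma)-\Phi(\omega-\gamma)}{2i},\qquad\Phi(\nu)=\ln\frac{\gamma-i\nu}{\alpha-i\nu}.$$
It follows that $|\mathrm{Re}\,\Gamma|\le\pi/2$ everywhere, whereas $|\Gamma(\gamma)|\ge\frac12\ln[2\gamma/(\sqrt5\alpha)]$.

Choosing $G=\mathrm{Re}\,\Gamma$ bounds every filter-function rate by $\pi^2/4S_0$. In Eq. (1), choosing $G=\Gamma$ gives $\mathcal I=O(1/S_0)$. The first term there equals $\|\Gamma-G\|^2/S_0^2$, so near-optimal causal $G$ converge to $\Gamma$ in $L^2$ as $S_0\to0$. Since $\Gamma$ is continuous, $\liminf S_0\mathcal I\ge|\Gamma(\gamma)|^2$. By Theorem 1 with $D=1$, the advantage of the qubit grows at least as $\ln^2(\gamma/\alpha)$.

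## Appendix D: Time needed for a whole spectrum

The functions $\sqrt{2L}\,c_a$ of Eq. (3) are orthonormal on $(0,L)$. Parseval's identity and Bessel's inequality give
$$\tfrac12\int_\omega(\partial_aS)^2=\int_\omega|\Gamma_a|^2=\delta f,\qquad\sum_a|\Gamma_a(\omega)|^2\le\tfrac12.\tag{D1}$$
Direct integration gives $|\Gamma_a(\omega)|\le2/(L\,\big||\omega|-\omega_a\big|)$. For fixed $\delta>0$, the region $\big||\omega|-\omega_a\big|>\delta$ therefore contributes only $O(1/L)$ to $2L\int_\omega|\Gamma_a|^2$ and to $\sum_a|\Gamma_a(\omega)|^2$. This concentration lets us replace a bounded continuous even weight by its value at $\omega_a$ as $K\to\infty$, uniformly in $a$.

**Part (i).** Put $G_a=(1-r)\Gamma_a$ in the finite-time bounds of Appendix A:
$$\frac{\mathrm{Tr}F}T\le\frac{r^2K\delta f}{S_0^2}+\frac{(1-r)^2}{2S_0}.$$
The minimum over $r$ is $[S_0^2/(K\delta f)+2S_0]^{-1}$. Now use $\mathrm{Tr}F^{-1}\ge K^2/\mathrm{Tr}F$.

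**Part (ii).** Let $\sigma=\sum_aS_a^{-1/2}$ and $w_a=S_a/\delta f+2\sigma\sqrt{S_a}$. Apply Appendix A to the derivatives $w_a\partial_aS$, with $G_a=2\sigma\sqrt{S_a}\,\Gamma_a$. Equation (D1) and concentration give
$$\sum_aw_a^2F_{aa}/T\le(1+o(1))(K/\delta f+2\sigma^2).$$
From $(F^{-1})_{aa}\ge1/F_{aa}$ and Cauchy–Schwarz,
$$K\epsilon^2\sum_aw_a^2F_{aa}\ge\Big(\sum_aw_a/S_a\Big)^2=(K/\delta f+2\sigma^2)^2.$$
Since $\sigma^2/K^2\to1/\bar S$, the lower bound follows.

To attain it with the oscillator, take $k_a=(2/S_a)\cos(\omega_at)\chi(t/L)$. Here $0\le\chi\le1$ is smooth, equals one on $[0,1]$, and is supported in $[-\delta,1+\delta]$. Then $\int k_ac_b\,dt=\delta_{ab}/S_a$, so $p_a/T$ estimates $\theta_a/S_a$ up to a known offset. Also $\|k_a\|^2\le2L(1+4\delta)/S_a^2$.

Fix $m$ with $1/m=O(1+\omega^2)$. The transforms $\hat k_a$ and $\hat k_a^+$ concentrate at $\pm\omega_a$, and $\hat k_a$ has rapidly decreasing tails. Equation (C3) gives
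$$\epsilon^2T\le(1+4\delta+o(1))\,\frac{2L}K\sum_a\Big(1+\frac1{m(\omega_a)S_a}\Big).$$
Let $\delta\to0$, and let $m$ approach
$$m_*(\omega)=\frac\pi W\sqrt{\bar S/S(\omega)}\qquad(|\omega|\le W)\tag{D2}$$
uniformly on the band. This is allowed because $m_*$ has unit integral there. The bound becomes $(1+o(1))\mathcal T_*$.

**Part (iv).** Discard the indices $a\le\sqrt K$. We have
$$\partial_aS=\mathrm{sinc}(L\omega-a\pi)+\mathrm{sinc}(L\omega+a\pi),\qquad\sum_{a\in\mathbb Z}\mathrm{sinc}^2(x-a\pi)=1.$$
For $\omega\ge0$, the squares of the second terms sum to $O(K^{-1/2})$. The remaining indices thus satisfy $\sum_a(\partial_aS)^2\le1+o(1)$ uniformly. Repeat the lower bound of part (ii) with $w_a=S_a/\delta f+4\sigma\sqrt{S_a}$ and the noncausal choice $G_a=2\sigma\sqrt{S_a}\,\partial_aS$. This replaces $2\sigma^2$ by $4\sigma^2$.

**First claim of part (iii).** For $c=\sum_au_ac_a$ and $\Gamma=\hat c$, we have $\|c'\|\le W\|c\|$ on $(0,L)$ and $\max|c|^2\le(2W/\pi)\|c\|^2$. Integration by parts gives
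$$\|\Gamma\,1_{|\omega|>4W}\|\le\big(\tfrac{\sqrt2}\pi+\tfrac14\big)\|c\|<\|c\|/\sqrt2.$$
At least half of $\|\Gamma\|^2$ therefore lies in $|\omega|\le4W$.

Put $S_m=DS_0$. The first term of Eq. (1) is at least $\sum_a\|\Gamma_a-G_a\|^2/S_m^2$. Bound the supremum below by the average over $|\omega|\le4W$, and minimize at each frequency. For every weight matrix $X\ge0$ of unit trace, this gives
$$\mathcal I(X)\ge\big[4L(S_m^2+4WS_m/\pi)\big]^{-1}.$$
Attainable Fisher matrices form a convex set, since a protocol can be chosen at random and the choice recorded. By Theorem 1 and the minimax theorem, a qubit can approach
$$F/T\ge\big[920\ln(12D)\,L\,(S_m^2+4WS_m/\pi)\big]^{-1}\,\mathbb 1.\tag{D3}$$
Since $LW=\pi K$, this bounds $\mathcal T/\mathcal T_*$ by a function of $D$.

## Appendix E: Spin locking with feedforward

It remains to prove the limit in part (iii). Divide time into slots $I_j$ whose length $\tau$ exceeds the range of $C$. Constants below may depend on $\tau$, $W$ and $S^{(1)}$, but not on $K$ or $\lambda$.

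At the start of each slot, prepare the qubit with $\sigma_x=1$ and drive it at Rabi frequency $\omega_0$. In the rotating frame, its coupling is $Z(t)=\sigma_z\cos\omega_0t+\sigma_y\sin\omega_0t$. At the end of slot $l$, swap it into memory, where its transverse components are $\boldsymbol\sigma_l=(\sigma_y,\sigma_z)$.

Put $\mathbf n(t)=(\cos\omega_0t,-\sin\omega_0t)$. For $c=\sum_au_ac_a$, define
$$\mathbf d_l(t)=\int_{I_l}c(t-s)\,\mathbf n(s)\,ds.$$
Let $\mathbf b_l=\mathbf d_l/S(\omega_0)$ in slots $j\ge l+2$, and $\mathbf b_l=0$ before them. Set $B_u(t)=\sum_l\mathbf b_l(t)\cdot\boldsymbol\sigma_l$, which is linear in $u$. The feedforward tilts the coupling of the current qubit to
$$Z(t)\cos2B_x(t)-\sigma_x\sin2B_x(t),$$
where $x$ is the pointer position. The functions $\mathbf n$ and $\mathbf b_l$ may be taken constant on an arbitrarily fine grid, so the lemma applies. Its generator is
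$$u\cdot A=\sum_{j\ge l+2}\mathbf f_{jl}\cdot\boldsymbol\sigma_l^{\rm out},\qquad\mathbf f_{jl}=\int_{I_j}\mathbf b_l(t)\,\beta(t)\,\sigma_x^H(t)\,dt.$$
The superscripts denote Heisenberg operators at $x=0$, and the integral is of Stratonovich type.

Split $\beta$ into independent white and colored parts. The Bloch equations and the Itô isometry give, in $L^2$,
$$\mathbf f_{jl}=\sigma_x\int_{I_j}\mathbf b_l\beta\,dt+O(\lambda)\|\mathbf b_l\|_{I_j},\qquad\boldsymbol\sigma_l^{\rm out}=\boldsymbol\sigma_l+\sigma_x\int_{I_l}\mathbf n\beta\,dt+O(\lambda).\tag{E1}$$
Each of these operators, and each displayed term, is odd under the symmetry that reverses $\beta$ in its slot and conjugates that slot's qubit by $\sigma_x$.

**Variance.** Acting on the initial state, the leading part of the generator is $\sum_l(\int\mathbf b_l\beta\,dt)\cdot\boldsymbol\sigma_l$. Its mean square is $\sum_l\int_\omega S|\hat{\mathbf b}_l|^2$.

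The remainder for a pair $(j,l)$ has norm $O(\lambda)\|\mathbf b_l\|_{I_j}$. Nonadjacent slots are independent. By oddness, the remainders of two pairs are orthogonal if one of their four slots is neither equal nor adjacent to any of the other three. Each remainder thus overlaps with at most 36 others. Their sum has mean square $O(\lambda^2)\sum_l\|\mathbf b_l\|^2$.

**Signal.** The quantum expectation of each term is a sum of two products $fg$. The factors are centered functionals of two independent slots, so Gaussian differentiation gives
$$\partial_u\mathbb E[fg]=\int_{I_j}\!dt\int_{I_l}\!ds\;c(t-s)\,\mathbb E\frac{\delta f}{\delta\beta(t)}\,\mathbb E\frac{\delta g}{\delta\beta(s)}.$$
The mean functional derivative of a functional is the kernel of its projection onto linear functionals. Since $S\ge S_0\propto\lambda$, an $O(\lambda)$ remainder changes this kernel by $O(\sqrt\lambda)$ in $L^2$. By Eq. (E1), the signal summed over $j$ is
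$$\int\mathbf b_l\cdot\mathbf d_l\,dt+O(\sqrt\lambda)\,\|\mathbf b_l\|\,\|c\|.$$

**Fisher matrix.** We have $|\hat{\mathbf d}_l|^2=\tau|\Gamma|^2\Phi_\tau$, where
$$\Phi_\tau(\omega,\omega_0)=\frac\tau2\sum_\pm\mathrm{sinc}^2\frac{(\omega\pm\omega_0)\tau}2$$
has unit integral. The part of $\mathbf d_l$ omitted from $\mathbf b_l$ has norm at most $\tau\|c\|_{(0,2\tau)}$.

Draw $\omega_0$ from an even, continuous, compactly supported density $m\,d\omega_0/2\pi$ that approximates Eq. (D2) on the band. Equation (B1) gives
$$\frac{u^TFu}T\ge\int_\omega|\Gamma|^2\Psi-O(\lambda^{-1})\Big(\sqrt\lambda\,\|c\|^2+\|c\|\,\|c\|_{(0,2\tau)}\Big),\tag{E2}$$
$$\Psi(\omega)=\int_{\omega_0}m(\omega_0)\,\Phi_\tau(\omega,\omega_0)\left[\frac2{S(\omega_0)}-\frac{S(\omega)}{S(\omega_0)^2}\right].$$
The function $\lambda\Psi$ does not depend on $\lambda$. It converges uniformly to $m/S^{(1)}$ as $\tau\to\infty$.

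Put $\tilde F=2L\lambda F/T$ and $\Delta=\mathrm{diag}\,[m(\omega_a)/S^{(1)}(\omega_a)]$. By orthonormality and concentration, the matrix $2L\int_\omega\lambda\Psi\,\Gamma_a\Gamma_b^*$ differs from $\mathrm{diag}\,[\lambda\Psi(\omega_a)]$ by $o(K)$ in squared Hilbert–Schmidt norm, and hence by $o(K)$ in trace norm.

For the last term of Eq. (E2), use $\|c\|\|c\|_{(0,2\tau)}\le\delta'\|c\|^2+\|c\|^2_{(0,2\tau)}/\delta'$. The quadratic form $2L\|c\|^2_{(0,2\tau)}$ has trace at most $4\tau W/\pi=o(K)$.

Given $\delta>0$, we can therefore choose $\tau$ large, then $\lambda$ small, then $K$ large, so that
$$\tilde F\ge\Delta-\mathcal E,\qquad\mathcal E\ge0,\qquad\mathrm{Tr}\,\mathcal E\le\delta K.$$

To control the few poorly measured directions, run the protocol of Eq. (D3) instead with probability $r$. The mixture satisfies $\tilde F+\mathcal E\ge(1-r)\Delta$ and $\tilde F\ge r\gamma_0\mathbb 1$, where $\gamma_0>0$ is independent of $\tau$, $K$ and $\lambda\le1$. Now use
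$$\tilde F^{-1}=(\tilde F+\mathcal E)^{-1}+\tilde F^{-1}\mathcal E(\tilde F+\mathcal E)^{-1}.$$
The last term has trace norm at most $\delta K/(r\gamma_0)^2$. Hence
$$\epsilon^2T\le\frac{2L}{(1-r)K}\sum_a\frac1{m(\omega_a)S_a}+O\!\left(\frac{\delta K}{\lambda r^2}\right),$$
with a final constant that is independent of $\tau$. Let $\delta\to0$, then $r\to0$ and $m\to m_*$. The ratio of the right side to $2K/\bar S$ tends to one. Together with the lower bound in part (ii), this completes the proof of Theorem 2. ∎

## References

[1] K. W. Chan *et al.*, Phys. Rev. Applied **10**, 044017 (2018); arXiv:1803.01609.

[2] J. T. Muhonen *et al.*, Nat. Nanotechnol. **9**, 986 (2014).

[3] G. A. Álvarez and D. Suter, Phys. Rev. Lett. **107**, 230501 (2011); T. Yuge, S. Sasaki, and Y. Hirayama, Phys. Rev. Lett. **107**, 170504 (2011).

[4] F. Yan *et al.*, Nat. Commun. **4**, 2337 (2013).

[5] T. Fink and H. Bluhm, Phys. Rev. Lett. **110**, 010403 (2013).

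[6] Y.-D. Jin, Z.-F. Ye, and W.-L. Ma, arXiv:2601.18290.

[7] S. Ng, S. Z. Ang, T. A. Wheatley, H. Yonezawa, A. Furusawa, E. H. Huntington, and M. Tsang, Phys. Rev. A **93**, 042121 (2016); arXiv:1603.02137.

[8] X. Sui and M. Tsang, arXiv:2604.11614; M. Tsang, arXiv:2607.21524.

[9] P. Sekatski and M. Perarnau-Llobet, Quantum **6**, 869 (2022); arXiv:2107.04425.

[10] J. W. Gardner, S. A. Haine, J. J. Hope, Y. Chen, and T. Gefen, arXiv:2501.03364; A. J. Brady, Y.-X. Wang, L. P. García-Pintos, and A. V. Gorshkov, arXiv:2604.14298.

[11] Y.-X. Wang, A. J. Brady, F. Belliardo, and A. V. Gorshkov, arXiv:2603.15742.

[12] A. Altherr and Y. Yang, arXiv:2103.02619; S. Kurdziałek, F. Albarelli, and R. Demkowicz-Dobrzański, arXiv:2410.01881.

[13] I. Kannan *et al.*, arXiv:2608.13521.

[14] S. Zhou and L. Jiang, PRX Quantum **2**, 010343 (2021).

[15] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958).
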